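\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\rst{\rho_{\mathrm{st}}}

\title{Uniqueness and linear stability of the ground states with prescribed mass
for the Sobolev-supercritical NLS on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\rho>0$ and an arbitrary $p>1$, we consider the solutions $(U,\lambda)$ of
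\[
-\Delta U+\lambda U=U^p,\quad U>0\ \text{ in }B_1\subset\R^N,\qquad
U|_{\partial B_1}=0,\qquad \int_{B_1}U^2\,dx=\rho .
\]
Noris, Tavares and Verzini proved that, when $p$ is Sobolev-subcritical, least energy
solutions are stable for almost every admissible mass. We show that this principle, with
stability understood in the linear sense, holds for all exponents if and only if $N\le6$.
For $N\le6$, and in every dimension if $p\ge2$, each mass below the maximal one carries a
unique least energy solution. It is stable, and all the other solutions of that mass, which
may be infinitely many, are unstable. For each $N\ge7$ the maximal mass jumps upwards as $p$
crosses the Sobolev exponent, which creates an interval of masses whose solutions are all
unstable. The proofs use an auxiliary variational problem, set in the cone of the functions
which are less concentrated than a given solution.
\end{abstract}

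\section{Introduction}

Our subject is the family of positive standing waves of the focusing nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_t\Phi+\Delta\Phi+|\Phi|^{p-1}\Phi=0 & \text{in }\R\times B_1,\\
\Phi=0 & \text{on }\R\times\partial B_1,
\end{cases}
\end{equation}
where $B_1$ is the unit ball of $\R^N$, $N\ge1$. We allow every $p>1$. The Sobolev and
Joseph--Lundgren exponents are
\[
p_S=\frac{N+2}{N-2},\qquad p_{JL}=1+\frac{4}{N-4-2\sqrt{N-1}},
\]
with $p_S=\infty$ if $N\le2$ and $p_{JL}=\infty$ if $N\le10$. Our main interest is in the
range $p>p_S$.

The energy and the mass associated with \eqref{eq:nls} are
\[
\cE(\Phi)=\int_{B_1}\Big(\frac{|\nabla\Phi|^2}{2}-\frac{|\Phi|^{p+1}}{p+1}\Big)dx,\qquad
\cQ(\Phi)=\int_{B_1}|\Phi|^2\,dx,
\]
and $e^{i\lambda t}U(x)$ is a positive standing wave when
\begin{equation}\label{eq:stat}
-\Delta U+\lambda U=U^p,\quad U>0\ \text{ in }B_1,\qquad U=0\ \text{ on }\partial B_1 .
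\end{equation}
By a \emph{solution} we mean a function $U\in C^2(\overline{B_1})$ which satisfies
\eqref{eq:stat} for some frequency $\lambda\in\R$. As in \cite{NTV}, $\cP_\rho$ is the set of
the solutions with $\cQ(U)=\rho$, and a \emph{least energy solution} is one that achieves
$e_\rho=\inf_{\cP_\rho}\cE$. We put
\[
\rho^*=\rho^*(p)=\sup\{\rho:\ \cP_\rho\ne\emptyset\}\in(0,+\infty].
\]

\begin{definition}\label{def:stab}
Let $U$ be a solution, $L=-\Delta+\lambda-pU^{p-1}$, and
$U^\perp=\{h\in H^1_0(B_1):\int_{B_1}Uh\,dx=0\}$. We call $U$ (linearly) \emph{stable} if
$\langle Lh,h\rangle>0$ for all $h\in U^\perp\setminus\{0\}$, and \emph{unstable} if
$\langle Lh,h\rangle<0$ for some $h\in U^\perp$.
\end{definition}

In the first case the linearized flow is bounded in $H^1_0$ up to the phase invariance. In the
second it has an exponentially growing mode (Appendix \ref{app:A}).

Noris, Tavares and Verzini \cite[Theorems 1.5 and 1.7]{NTV} treated the case $p<p_S$. For
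$p\le1+4/N$ they proved that each $\rho<\rho^*$ carries exactly one solution. For
$1+4/N<p<p_S$ they showed that $\rho^*<\infty$, that $e_\rho$ is achieved exactly for
$\rho\le\rho^*$, and that $\#\cP_\rho\ge2$ for $\rho<\rho^*$. Assuming local well-posedness,
they obtained the orbital stability of least energy solutions, for every admissible mass in
the first range and for almost every one in the second. Dimensions one and two were further
investigated in \cite{KRS}. For $p=p_S$ and small masses, a local minimizer and a second
solution are known to exist in more general domains \cite{NTV2,PVY,SZ,CLY}.

Less is known when $p>p_S$, where $\cE$ is not defined on $H^1_0(B_1)$. The closest result is
due to Wang and Yin \cite{WY}. Answering a question of Soave \cite{So} in the radial class,
they proved that for $p\ge p_S$ the masses of all radial solutions, nodal ones included, fill a
bounded interval. Their theorems do not concern energy levels, stability or multiplicity. On
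the other hand, the fixed frequency theory \cite{BuN,MP,DF,GW} shows that the solution set is
much more complicated than in \cite{NTV}. It is a curve which tends to a singular solution,
and it has infinitely many turning points if $p<p_{JL}$.

In spite of this, least energy solutions can be identified. Our first result needs no
assumption on $N$ or $p$.

\begin{theorem}\label{thm:A}
Let $N\ge1$ and $p>1$. Then $\cP_\rho\neq\emptyset$ for $0<\rho<\rho^*$, and there exists
$\rst=\rst(p)\in(0,\rho^*]$ with the following properties.
\begin{enumerate}
\item If $0<\rho<\rst$, then $e_\rho$ is achieved by exactly one solution. This solution is
stable, and every other element of $\cP_\rho$ is unstable.
\item If $\rho>\rst$, then every element of $\cP_\rho$ is unstable.
\end{enumerate}
\end{theorem}

It remains to decide whether stable solutions reach the maximal mass. The answer depends on
the dimension.

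\begin{theorem}\label{thm:B}
If $p\ge2$ or $p\le p_S$, then $\rst=\rho^*$, and at most one solution has mass $\rho^*$. In
particular this holds for every $p>1$ when $N\le6$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $N\ge3$. Then $\rst(p)\to\rho^*(p_S)$ as $p\to p_S^+$. If $N\ge7$, then
\[
\liminf_{p\to p_S^+}\rho^*(p)>\rho^*(p_S).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following are equivalent.
\begin{enumerate}
\item For every $p>1$ and every $\rho\in(0,\rho^*)$ there is a unique least energy solution,
and it is stable.
\item For every $p>1$ and almost every $\rho\in(0,\rho^*)$, least energy solutions are stable.
\item $N\le6$.
\end{enumerate}
For $N\ge3$ they are also equivalent to the right continuity of $\rho^*$ at $p_S$.
\end{corollary}

The multiplicity part of \cite[Theorem 1.5]{NTV} changes above $p_S$ in every dimension.

\begin{theorem}\label{thm:D}
Let $N\ge3$ and $p>p_S$.
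\begin{enumerate}
\item $\rho^*<\infty$, and $\#\cP_\rho=1$ for every small $\rho>0$.
\item If $p<p_{JL}$, then $\cP_{\rho^*}\ne\emptyset$, and there is $\rho_\infty\in(0,\rho^*)$
such that $\cP_{\rho_\infty}$ is infinite and $\#\cP_\rho\to\infty$ as $\rho\to\rho_\infty$.
If in addition $p\ge2$, then $\#\cP_\rho=2$ for all $\rho<\rho^*$ close to $\rho^*$.
\item If $N\ge11$ and $p$ is large enough, then $\#\cP_\rho=1$ for every $\rho<\rho^*$, and
$\cP_{\rho^*}=\emptyset$.
\end{enumerate}
\end{theorem}

The finiteness of $\rho^*$ also follows from \cite{WY}.

\begin{remark}
For $p<p_S$, under the well-posedness assumption of \cite{NTV}, our proofs and the criterion
of \cite{GSS} (in the form of \cite[Corollary 6.2]{NTV}) give orbital stability and
instability. So the exceptional masses below $\rho^*$ in \cite[Theorem 1.7]{NTV} do not occur,
as expected there. For $p\ge p_S$ we make no claim about the nonlinear flow. For $p>p_S$ we do
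not determine $\#\cP_\rho$ for all $\rho$, nor, when $N\ge7$, the exact set of $p\in(p_S,2)$ for
which $\rst=\rho^*$.
\end{remark}

The main difficulty comes from the solutions of high Morse index. To each of them we associate
a solution of index one, by minimizing the action in a cone determined by the given solution.
Cones of monotone functions were used to recover compactness in supercritical Neumann problems
by Serra and Tilli \cite{ST} and by Bonheure, Noris and Weth \cite{BNW}. Here the monotonicity
is imposed on a quotient. We then show that the solutions of index one form an arc on which the
mass has at most one critical point. For this we follow the known strategy of fixing the
direction of every possible turn: see \cite{OS} at fixed frequency, and \cite{LYY} for the mass
of double-power equations in $\R^N$, where a radial primitive is also employed. Theorem
\ref{thm:C} is suggested by the bubble towers of \cite{dPDM}. Heuristically, an additional
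bubble of width $\eps$ carries a mass of order $\eps^2$ and perturbs the rest of the solution
by $\eps^{(N-2)/2}$, and the first effect prevails when $N\ge7$.

The solutions are parameterized in Section \ref{sec:curve}. Section \ref{sec:cone} contains the
auxiliary variational problem, and Section \ref{sec:one} the analysis of the arc of index one.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:les}. Sections
\ref{sec:sing}, \ref{sec:crit} and \ref{sec:large} deal with three asymptotic regimes and give
the remaining results. Appendix \ref{app:A} recalls the dynamical meaning of Definition
\ref{def:stab}.

\section{The curve of positive solutions}\label{sec:curve}

We write $\omega_N=|\partial B_1|$, we denote by $(\lambda_1,\varphi_1)$ the first Dirichlet
eigenpair of $B_1$, with $\varphi_1>0$, and we set
\[
\theta=\frac{2}{p-1},\qquad b=N-2-2\theta .
\]
Thus $b$ has the sign of $p-p_S$. By \cite{GNN}, every solution $u$ is radial, with $u'<0$ on
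$(0,1]$. Testing with $\varphi_1$ gives $\lambda>-\lambda_1$. Moreover $u(0)^{p-1}>\lambda$,
because $\Delta u(0)\le0$ and equality would make $u$ constant. The action
\[
S(u)=\cE(u)+\frac\lambda2\cQ(u)=\frac{p-1}{2(p+1)}\int_{B_1}u^{p+1}dx>0
\]
satisfies the Pohozaev identity
\begin{equation}\label{eq:poh}
b\,S(u)+\lambda\cQ(u)+\frac{\omega_N}{2}u'(1)^2=0 .
\end{equation}
We use the following known facts.

\begin{theorem}\label{thm:known}
If $p\le p_S$, each frequency carries at most one solution (see \cite[Theorem 5.1]{NTV} for
$p<p_S$ and \cite{KL,Sr} for $p=p_S$). If $p<p_S$, the set of the pairs $(U,\lambda)$ is
connected in $C(\overline{B_1})\times\R$ \cite[Proposition 5.4]{NTV}.
\end{theorem}

For $s\in\R$ let $z_s$ solve
\[
z''+\frac{N-1}{r}z'-sz+|z|^{p-1}z=0,\qquad z(0)=1,\quad z'(0)=0 .
\]
Let $\cJ$ be the set of those $s$ for which $z_s$ has a zero, and let $R(s)$ be the first one.
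The formulas
\[
u_s(r)=R(s)^\theta z_s(R(s)r),\qquad \lambda(s)=sR(s)^2=s\,u_s(0)^{p-1}
\]
define a bijection from $\cJ$ onto the set of solutions. Zeros are simple, so $\cJ$ is open and
$s\mapsto(u_s,\lambda(s))$ is of class $C^1$ with values in $C^1([0,1])\times\R$. We write
$M(s)=\cQ(u_s)$ and $S(s)=S(u_s)$, and a dot stands for $d/ds$. The equation gives
\begin{equation}\label{eq:dS}
\dot S=\tfrac12M\dot\lambda .
\end{equation}
By Sturm comparison, every $s<0$ belongs to $\cJ$ and $|s|R(s)^2\le\lambda_1$. Hence
\begin{equation}\label{eq:small}
0<M(s)\le|B_1|(\lambda_1/|s|)^\theta\qquad\text{for }s<0 .
\end{equation}
Furthermore $\cJ$ is an interval $(-\infty,\bar s)$. For $p<p_S$ this follows from Theorem
\ref{thm:known}. For $p\ge p_S$, \eqref{eq:poh} forces $\lambda<0$, so that $\bar s=0$.

Fix $s\in\cJ$, and let $u=u_s$ and $v=\dot u_s$. Then $Lv=-\dot\lambda u$, $v(1)=0$, and
$L(\theta u+ru')=-2\lambda u$. We introduce
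\[
w=\omega_Nr^{N-1}u^2,\qquad V=(p-1)u^{p-1},
\]
so that, for radial $h$,
\[
L(uh)=-u\Big(\frac{(wh')'}{w}+Vh\Big),\qquad
q(h):=\langle L(uh),uh\rangle=\int_0^1(h'^2-Vh^2)w\,dr ,
\]
the second formula being used for Lipschitz $h$. Consider the three functions
\[
g=\frac vu,\qquad \zeta=\theta+\frac{ru'}{u},\qquad f=\dot\lambda\zeta-2\lambda g,
\]
and their fluxes $G=-wg'$, $Z=-w\zeta'$, $F=-wf'$. The fluxes vanish at $r=0$, and
\begin{equation}\label{eq:flux}
G'=(Vg-\dot\lambda)w,\qquad Z'=(V\zeta-2\lambda)w,\qquad F'=Vfw .
\end{equation}
Since $u,v\in C^2([0,1])$ and $u'(1)\ne0$, we have $g\in C^1([0,1])$. Therefore
\[
G=O((1-r)^2),\qquad Z(1)=\omega_Nu'(1)^2>0,\qquad F(1)=\dot\lambda Z(1).
\]
Note also that $\dot M=2\int_0^1gw\,dr$. Differentiating $\lambda=s\,u_s(0)^{p-1}$ we find
$f(0)=\theta u(0)^{p-1}>0$. Thus $uf$ is the regular radial solution of $L\phi=0$, and
\begin{equation}\label{eq:ends}
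(uf)(0)>0,\qquad (uf)(1)=\dot\lambda\,u'(1).
\end{equation}

The operator $L$ is positive definite on the orthogonal complement of the radial functions.
Indeed, $-u'$ solves the equation associated with the first spherical harmonics and is positive
on $(0,1]$. By Sturm's oscillation theorem, the Morse index of $u$ (the number of negative
Dirichlet eigenvalues of $L$) is then the number of zeros of $f$ in $(0,1)$. It is at least
one, since $q(1)<0$. By \eqref{eq:ends}, $L$ has a nontrivial kernel if and only if
$\dot\lambda=0$. We set
\[
\cI=\{s\in\cJ:\ u_s\text{ has Morse index one}\}.
\]

\begin{lemma}\label{lem:index}
We have $s\in\cI$ if and only if $F>0$ in $(0,1)$. If $s\notin\cI$, there is a nondecreasing
Lipschitz function $h$ such that $\int_0^1Vhw\,dr=0$ and $q(h)<0$.
\end{lemma}

\begin{proof}
If $F>0$, then $f$ decreases and has at most one zero. Otherwise, as $F>0$ near $0$, it has a
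first zero $\bar r\in(0,1)$, and $f(\bar r)\ne0$ by uniqueness for the Cauchy problem. By
\eqref{eq:flux},
\[
\int_0^{\bar r}Vfw\,dr=0,\qquad \int_0^{\bar r}(f'^2-Vf^2)w\,dr=0 .
\]
Let $I_0=\int_0^1Vw\,dr$, $I_1=\int_{\bar r}^1Vw\,dr$ and
$h(r)=f(\bar r)I_1/I_0-f(\min\{r,\bar r\})$. Then $h$ is nondecreasing, $\int_0^1Vhw\,dr=0$, and
$q(h)=-f(\bar r)^2I_1(1-I_1/I_0)<0$. Since $1$ and $h$ are $q$-orthogonal, the index is at
least two.
\end{proof}

\section{A variational problem with a monotonicity constraint}\label{sec:cone}

Let $U$ be a solution with frequency $\lambda$. We endow $H^1_0(B_1)$ with the equivalent
Hilbert norm $\|\phi\|_\lambda^2=\int_{B_1}(|\nabla\phi|^2+\lambda\phi^2)\,dx$, and we minimize
$\cR(\phi)=\|\phi\|_\lambda^2/\|\phi\|_{p+1}^2$ over $\cK\setminus\{0\}$, where
\[
\cK=\{\phi\in H^1_0(B_1):\ \phi\text{ radial},\ \phi\ge0,\ \phi/U\text{ nondecreasing in }(0,1)\}.
\]

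\begin{lemma}\label{lem:cone}
For every $p>1$ the minimum is achieved, and each minimizer is a multiple of a solution with
frequency $\lambda$ and Morse index one.
\end{lemma}

\begin{proof}
If $\phi\in\cK$, then $\phi\le\phi(1/2)U/U(1/2)$ in $(0,1/2)$. Together with the
one-dimensional Sobolev inequality on $(1/2,1)$, this gives
$\|\phi\|_\infty\le C\|\phi\|_\lambda$. So bounded subsets of the closed convex cone $\cK$ are
precompact in $L^{p+1}$, and minimizers exist. Let $u$ be one of them, normalized by
$\|u\|_\lambda^2=\|u\|_{p+1}^{p+1}$, and let $\phi\in H^1_0(B_1)$ solve
$-\Delta\phi+\lambda\phi=u^p$. Then $\phi$ is radial, positive and of class
$C^1(\overline{B_1})$.

\paragraph{Step 1: $\phi\in\cK$.} The function $K=r^{N-1}U^2(\phi/U)'=r^{N-1}(U\phi'-U'\phi)$
vanishes at $0$ and at $1$, and
\[
K'=r^{N-1}U^{p+1}\big[\phi/U-(u/U)^p\big].
\]
On a connected component of $\{K<0\}$ the bracket would be decreasing. But $K$ vanishes at both
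ends of such a component, so $K'$ would be negative at some point and positive at a later one.
This is impossible, hence $K\ge0$.

\paragraph{Step 2: $u$ is a solution.} We have $(\phi,u)_\lambda=\|u\|_\lambda^2$. By
H\"older's inequality and $\cR(\phi)\ge\cR(u)$,
\[
\|\phi\|_\lambda^2=\int_{B_1}u^p\phi\,dx\le\|u\|_{p+1}^p\|\phi\|_{p+1}
\le\|u\|_\lambda\|\phi\|_\lambda .
\]
Thus $\|\phi-u\|_\lambda^2=\|\phi\|_\lambda^2-\|u\|_\lambda^2\le0$, and $u=\phi$.

\paragraph{Step 3: $u$ has index one.} Otherwise, let $h$ be given by Lemma \ref{lem:index}
applied to $u$. For small $\eps>0$ we have $u(1+\eps h)\in\cK$. Since
$\int_{B_1}u^{p+1}h\,dx=0$, a Taylor expansion gives
\[
\cR(u(1+\eps h))=\cR(u)\Big(1+\eps^2\frac{q(h)}{\|u\|_{p+1}^{p+1}}+o(\eps^2)\Big)<\cR(u),
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $U$ be a solution of Morse index at least two. Then $p>p_S$, and there is a solution $u$ of
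index one, with the same frequency, such that
\[
S(u)<S(U),\qquad |u'(1)|\ge|U'(1)| .
\]
If $p\ge2$, then also $\cQ(u)>\cQ(U)$.
\end{proposition}

\begin{proof}
Let $u$ be a solution given by Lemma \ref{lem:cone}. The function $U$ belongs to $\cK$ and is
not a minimizer. On solutions, $S$ is an increasing function of $\cR$, so $S(u)<S(U)$. In
particular $u\ne U$, and $p>p_S$ by Theorem \ref{thm:known}. Put $\xi=U/u$, a nonincreasing
function. Testing each equation with the other solution we get
\[
\int_{B_1}u^{p+1}(\xi^p-\xi)\,dx=0 .
\]
Hence $\xi(\bar r)=1$ for some $\bar r\in(0,1)$, with $U\ge u$ in $(0,\bar r)$ and $U\le u$ in
$(\bar r,1)$. This gives $|u'(1)|\ge|U'(1)|$.

If $p\ge2$, then $\xi^p\ge1+\frac p2(\xi^2-1)$ by convexity, while $\xi<1+\frac12(\xi^2-1)$
wherever $\xi\ne1$. As $u$ is decreasing,
\[
0>\frac{p-1}{2}\int_{B_1}u^{p-1}(U^2-u^2)\,dx\ge
\frac{p-1}{2}\,u(\bar r)^{p-1}\big(\cQ(U)-\cQ(u)\big).\qedhere
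\]
\end{proof}

\section{Solutions with Morse index one}\label{sec:one}

We keep the notation of Section \ref{sec:curve}. By \eqref{eq:flux} and the definition of $f$,
\begin{equation}\label{eq:wr1}
gZ-\zeta G=\int_0^rfw,\qquad \dot\lambda\,(gZ-\zeta G)=gF-fG .
\end{equation}
Next, if $Y=-wh'$ and $Y'=(Vh-k)w$ with $k$ constant, then
$\big(Y'/(Vw)\big)'=-Y/w-k(1/V)'$. Applying this to $G$, $Z$ and $F$ we obtain
\begin{equation}\label{eq:wr2}
\frac{G'F-GF'}{Vw}=-\dot\lambda\int_0^rF\Big(\frac1V\Big)',\qquad
\frac{Z'G-ZG'}{Vw}=\int_0^rF\Big(\frac1V\Big)' .
\end{equation}
Observe that $(1/V)'>0$ in $(0,1)$.

\begin{lemma}\label{lem:signs}
Let $s\in\cI$. Then $\dot\lambda\ge0$, and $\dot\lambda=0$ implies $\dot M<0$. The functions
$G$ and $Z$ are positive in $(0,1)$, and $G/Z$ is strictly decreasing, with a finite limit at
$r=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:index}, $F>0$ in $(0,1)$, so $\dot\lambda=F(1)/Z(1)\ge0$. If
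$\dot\lambda>0$, then $G/F$ is strictly decreasing by \eqref{eq:wr2} and vanishes at $r=1$.
Hence $G>0$.

Let $\dot\lambda=0$, so that $f=-2\lambda g$ and $\int_0^1Vfw\,dr=F(1)=0$. Both $f$ and $V$
are strictly decreasing, hence $f(1)<0$ and $\int_0^1fw\,dr<0$. Letting $r\to1$ in
\eqref{eq:wr1} we get $g(1)<0$. Thus $g$ is a positive multiple of $f$, which gives $G>0$ and
$\dot M<0$.

In both cases $Z/G$ is strictly increasing by \eqref{eq:wr2}. Since
$V(0)\zeta(0)-2\lambda=2(u(0)^{p-1}-\lambda)>0$, the function $Z$ is positive near $0$, and
therefore in $(0,1)$. The limit of $G/Z$ at $0$ is finite by \eqref{eq:flux} and
l'H\^opital's rule.
\end{proof}

The direction in which the curve $(\lambda,M)$ turns is governed by
\[
T(s)=\int_0^1\big(pVg^3-3\dot\lambda g^2\big)w\,dr .
\]

\begin{lemma}\label{lem:turn}
For every $s_0\in\cJ$, as $s\to s_0$,
\[
\dot\lambda(s_0)\dot M(s)-\dot\lambda(s)\dot M(s_0)=-2T(s_0)(s-s_0)+o(s-s_0).
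\]
\end{lemma}

\begin{proof}
Let the subscript $0$ denote evaluation at $s_0$. Testing the equation for $v$ with $v_0$, and
conversely, we see that half of the left-hand side equals
\[
\int_{B_1}(u-u_0)(\dot\lambda_0v+\dot\lambda v_0)\,dx
+\int_{B_1}\big[\lambda-\lambda_0-p(u^{p-1}-u_0^{p-1})\big]vv_0\,dx .
\]
Now $(u-u_0)/(s-s_0)\to v_0$ in $C^1([0,1])$, so $(u/u_0-1)/(s-s_0)\to g_0$ uniformly. It
suffices to divide by $s-s_0$ and pass to the limit.
\end{proof}

\begin{lemma}\label{lem:T}
If $s\in\cI$ and $\dot\lambda\dot M=0$, then $T(s)>0$.
\end{lemma}

\begin{proof}
Let $\psi(r)=\int_0^rgw$ and $H=\dot\lambda\psi-gG$. By assumption $\dot\lambda\psi(1)=0$, so
$H=O((1-r)^2)$. Moreover $H(0)=0$ and $H'=(g'^2-Vg^2+2\dot\lambda g)w$. For
$h\in\mathrm{span}\{g,\zeta\}$ we may thus integrate by parts and define
\begin{equation}\label{eq:cT}
\begin{split}
\cT(h)&=\int_0^1h\big[(p+1)Vg^2-2g'^2-4\dot\lambda g\big]w\,dr\\
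&=(p-1)\int_0^1hVg^2w\,dr+2\int_0^1Hh'\,dr .
\end{split}
\end{equation}

\paragraph{Step 1: $\cT(g)=T$ and $\cT(\zeta)=0$.} The first identity follows from
\[
2\int_0^1gg'^2w\,dr=\int_0^1g^2G'\,dr=\int_0^1(Vg^3-\dot\lambda g^2)w\,dr .
\]
For the second we use $rw'=(b+1+2\zeta)w$, $rV'=((p-1)\zeta-2)V$ and \eqref{eq:flux}, which give
\begin{multline*}
\big[rw\,(g'^2+Vg^2-2\dot\lambda g)\big]'
=\zeta\big[(p+1)Vg^2-2g'^2-4\dot\lambda g\big]w\\
+b\,(Vg^2-g'^2)w-2(b+2)\dot\lambda gw .
\end{multline*}
We integrate over $(0,1)$ and note that
$\int_0^1(Vg^2-g'^2)w\,dr=\dot\lambda\int_0^1gw\,dr=0$.

\paragraph{Step 2: the sign of $H$.} The function $g$ is strictly decreasing, and either
$\int_0^1gw\,dr=0$ or $\int_0^1Vgw\,dr=0$. So it has exactly one zero $r_0\in(0,1)$. We have
$\dot\lambda\psi\ge0$ in $(0,1)$, whence $H\ge0$ in $[r_0,1)$. In $(0,r_0)$ the quotient
$G'/\psi'=V-\dot\lambda/g$ decreases, hence so does the positive function $G/\psi$. Therefore
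$H/\psi=\dot\lambda-gG/\psi$ increases there. We conclude that, for some $r_1\in[0,r_0]$,
\[
H\le0\ \text{ in }(0,r_1),\qquad H\ge0\ \text{ in }(r_1,1).
\]

\paragraph{Step 3: conclusion.} Let $k=(G/Z)(r_1)$ and $\kappa=g-k\zeta$. Since
$w\kappa'=kZ-G$, Lemma \ref{lem:signs} shows that $\kappa$ decreases in $(0,r_1)$ and increases
in $(r_1,1)$. In particular $H\kappa'\ge0$.

We claim that the minimum value $\kappa(r_1)=\big((gZ-\zeta G)/Z\big)(r_1)$ is positive. If
$r_1=0$, by \eqref{eq:wr1} it equals $f(0)/(\theta V(0)-2\lambda)>0$. If $r_1>0$ and
$f(r_1)\ge0$, the claim follows from the first identity in \eqref{eq:wr1}, because $f$
decreases. If $f(r_1)<0$, it follows from the second one, because $g(r_1)\ge0$ and
$\dot\lambda\ge0$. Hence $\kappa>0$, and $T=\cT(\kappa)>0$ by \eqref{eq:cT}.
\end{proof}

\begin{proposition}\label{prop:arc}
The set $\cI$ is an interval, unbounded from below, and $\dot\lambda>0$ in its interior. One of
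the following holds:
\begin{itemize}
\item[(i)] there is an interior point $s_*$ of $\cI$ such that $\dot M(s)>0$ for $s<s_*$, and
$\dot M(s)<0$ for $s\in\cI$, $s>s_*$;
\item[(ii)] $\cI=\cJ$ and $\dot M>0$ everywhere. In this case we set $s_*=\bar s$.
\end{itemize}
\end{proposition}

\begin{proof}
The radial eigenvalues $\nu_1<\nu_2<\nu_3<\dots$ of $L$ are continuous in $s$. So
$\cI=\{\nu_2\ge0\}$ is closed in $\cJ$, and it is not empty by Lemma \ref{lem:cone}. Let
$s_0\in\cI$. If $\dot\lambda(s_0)>0$, then $\nu_2(s_0)>0$ and $s_0$ is an interior point.

If $\dot\lambda(s_0)=0$, then $\dot M(s_0)<0$, and by Lemmas \ref{lem:turn} and \ref{lem:T} the
derivative $\dot\lambda(s)$ has the sign of $s_0-s$ near $s_0$. The nearby points $s>s_0$ are
thus outside $\cI$. At the nearby points $s<s_0$ the index is at most two, since $\nu_3>0$, and
it is odd by \eqref{eq:ends}. These points therefore belong to $\cI$.

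Hence the closed set $\cI$ contains a left neighborhood of each of its points, and the first
assertion follows. At a zero of $\dot M$ in $\cI$ we have $\dot\lambda>0$, and the same two
lemmas show that $\dot M$ passes from positive to negative values. So there is at most one such
zero, and if it exists we are in case (i). Otherwise $\dot M>0$ in $\cI$, by \eqref{eq:small}.
Then $\dot\lambda>0$ in $\cI$, so $\cI$ is open and coincides with $\cJ$.
\end{proof}

\section{Least energy solutions and their stability}\label{sec:les}

We define
\[
\rst=\sup_{s<s_*}M(s)=\sup_{s\in\cI}M(s).
\]

\begin{lemma}\label{lem:stab}
The solution $u_s$ is stable if $s<s_*$, and unstable if $s>s_*$.
\end{lemma}

\begin{proof}
If $s<s_*$, then $\langle Lv,v\rangle=-\dot\lambda\dot M/2<0$, and $u^\perp$ is the
$L$-orthogonal complement of $v$. As $L$ has index one and trivial kernel, it is positive
definite on $u^\perp$. If $s\notin\cI$, then $L$ is negative definite on a plane, which meets
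$u^\perp$ nontrivially. If $s\in\cI$ and $s>s_*$, let $k=-2M/\dot M>0$. Then
$h=u+kv\in u^\perp$ and
\[
\langle Lh,h\rangle=\langle Lu,u\rangle-k\dot\lambda M<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
Let $s_0<s_*$ and $\rho=M(s_0)$. Then $\cE(U)>\cE(u_{s_0})$ for every
$U\in\cP_\rho\setminus\{u_{s_0}\}$.
\end{lemma}

\begin{proof}
Choose $s_1\in\cI$ as follows: $u_{s_1}=U$ if $U$ has index one, and $u_{s_1}$ is given by
Proposition \ref{prop:comp} otherwise. Then $\delta=S(U)-S(s_1)$ is zero in the first case and
positive in the second. Since $U$ has frequency $\lambda(s_1)$, \eqref{eq:dS} yields
\begin{equation}\label{eq:diff}
\cE(U)-\cE(u_{s_0})=\delta+\frac12\int_{s_0}^{s_1}(M(s)-\rho)\dot\lambda(s)\,ds .
\end{equation}

\paragraph{Case 1: $s_1\le s_0$ or $M(s_1)\ge\rho$.} By Proposition \ref{prop:arc} the integral
is positive, unless $s_1=s_0$. If $s_1=s_0$, then $U\ne u_{s_1}$ and $\delta>0$.

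\paragraph{Case 2: $s_1>s_0$ and $M_1:=M(s_1)<\rho$.} Here $U\ne u_{s_1}$, so $p>p_S$, $b>0$
and $\Lambda:=-\lambda(s_1)>0$. Subtracting the identities \eqref{eq:poh} for $U$ and
$u_{s_1}$, and using $|u_{s_1}'(1)|\ge|U'(1)|$, we find
\[
b\,\delta\ge\Lambda(\rho-M_1).
\]
Let $\ell=\lambda(s_1)-\lambda(s_0)$. By Proposition \ref{prop:arc}, $M\ge M_1$ on
$[s_0,s_1]$. Thus \eqref{eq:dS} and \eqref{eq:poh} give
\[
\tfrac12M_1\ell\le S(s_1)-S(s_0)<S(s_1)<\Lambda M_1/b .
\]
The right-hand side of \eqref{eq:diff} is therefore at least
$(\rho-M_1)(\Lambda/b-\ell/2)>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The function $M$ is continuous on the interval $\cJ$ and tends to $0$ at $-\infty$, so it takes
every value in $(0,\rho^*)$. It maps $(-\infty,s_*)$ bijectively onto $(0,\rst)$, and
$M(s_*)=\rst$ if $s_*<\bar s$. Theorem \ref{thm:A} now follows from Lemmas \ref{lem:stab} and
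\ref{lem:energy}.

By Proposition \ref{prop:comp}, $\cI=\cJ$ if $p\le p_S$, and $M<\rst$ on $\cJ\setminus\cI$ if
$p\ge2$. In both cases $\rho^*=\rst$, and only $u_{s_*}$ can have this mass. Finally,
$p_S\ge2$ when $N\le6$.
\end{proof}

\section{Asymptotics as $s\to0^-$}\label{sec:sing}

From now on $N\ge3$ and $p\ge p_S$. We set $c=\theta(N-2-\theta)$ and $A=c^{1/(p-1)}$. In the
Emden--Fowler variables $t=\log r$, $y(t)=r^\theta u(r)$, the radial equation reads
\begin{equation}\label{eq:EF}
y''+by'-(c+\lambda e^{2t})y+|y|^{p-1}y=0 .
\end{equation}
For $\lambda=0$ the point $(y,y')=(A,0)$ is an equilibrium, with characteristic polynomial
\begin{equation}\label{eq:char}
x^2+bx+(p-1)c .
\end{equation}
In this section $p>p_S$. Then the roots of \eqref{eq:char} have negative real part, and they
are nonreal exactly when $p<p_{JL}$. It is classical \cite{JL} that
$Y(t)=e^{\theta t}z_0(e^t)$ is positive and that $(Y,Y')\to(A,0)$ as $t\to+\infty$.

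The convergence to a singular solution and the rotation around it, used in Steps 1 and 2
below, are known \cite{MP,DF,GW}. We repeat the argument because we need its rates in order to
control the mass.

\begin{proposition}\label{prop:sing}
As $s\to0^-$, $M(s)$ has a limit $\rho_\infty\in(0,\infty)$. If $p<p_{JL}$, then
$M-\rho_\infty$ takes both signs in every left neighborhood of $0$.
\end{proposition}

\begin{proof}
Let $\eps=\sqrt{|s|}$ and $y_s(t)=(e^t/\eps)^\theta z_s(e^t/\eps)$. This function solves
\eqref{eq:EF} with $\lambda=-1$. Its first zero $\tau_s$ satisfies
\[
\lambda(s)=-e^{2\tau_s}>-\lambda_1,\qquad u_s(r)=r^{-\theta}y_s(\tau_s+\log r).
\]
Moreover $y_s(\cdot+\log\eps)\to Y$ in $C^1((-\infty,t])$ for every $t$.

\paragraph{Step 1: convergence.} Choose a Euclidean norm on the phase plane in which the
linearized flow at $(A,0)$ contracts exponentially. If $p<p_{JL}$, choose it so that this flow
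is $e^{-bt/2}$ times a rotation of constant speed. Let $\cN$ be a small closed disc centered at
$(A,0)$, and let $t_0$ be very negative. For $t\le t_0$ the disc is positively invariant under
\eqref{eq:EF} with $\lambda=-1$. The difference $d$ of two trajectories in $\cN$ solves a linear
system whose matrix is as close as we wish to the linearized one. Hence $|d|$ decays
exponentially. If $p<p_{JL}$, we may also assume that
\begin{equation}\label{eq:rates}
-\tfrac58b\le(\log|d|)'\le-\tfrac38b
\end{equation}
and that the angular velocity of $d$ is bounded away from zero.

By contraction, exactly one solution $y_\infty$ stays in $\cN$ for all $t\le t_0$. Using
smaller discs, we see that $(y_\infty,y_\infty')\to(A,0)$ as $t\to-\infty$. Fix $t_1$ such that
$(Y,Y')(t_1)$ is interior to $\cN$, and let
\[
t_s=t_1+\log\eps,\qquad d_s=(y_s-y_\infty,\ y_s'-y_\infty').
\]
For $s$ near $0$, the trajectory of $y_s$ lies in $\cN$ on $[t_s,t_0]$, and $d_s(t_s)$ tends to
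a nonzero vector. Thus $y_s\to y_\infty$ in $C^1_{\rm loc}(\R)$. Since
$t_0\le\tau_s\le\frac12\log\lambda_1$, the function $y_\infty$ has a first zero $\tau_\infty$,
which is simple, and $\tau_s\to\tau_\infty$. Consequently $u_s$ converges pointwise to
$u_\infty(r)=r^{-\theta}y_\infty(\tau_\infty+\log r)$, and
\begin{equation}\label{eq:dom}
u_s+r|u_s'|\le Cr^{-\theta},\qquad u_\infty+r|u_\infty'|\le Cr^{-\theta}.
\end{equation}
By dominated convergence, $M(s)\to\rho_\infty:=\cQ(u_\infty)$.

\paragraph{Step 2: rotation.} Let $p<p_{JL}$. The vector $d_s(t)$ never vanishes, so it has a
polar angle which is continuous in $(s,t)$, for $s$ near $0$ and $t_s\le t\le\tau_\infty$. This
angle is bounded at $t=t_s$. Its increment over $[t_s,t_0]$ diverges as $s\to0^-$, while its
increment over $[t_0,\tau_\infty]$ is bounded. Hence there is a sequence $s\to0^-$ along which
$d_s(\tau_\infty)=(0,\sigma_s)$, with $\sigma_s$ of alternating sign. Eventually along this
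sequence $\tau_s=\tau_\infty$. Then $u_s$ and $u_\infty$ have the same frequency
$\lambda_\infty<0$, and $u_s'(1)-u_\infty'(1)=\sigma_s\to0$. By \eqref{eq:rates},
\[
|\sigma_s|\ge C^{-1}\eps^{5b/8},\qquad
|d_s(t)|\le C(\eps e^{-t})^{3b/8}\quad\text{for }t\le\tau_\infty .
\]

\paragraph{Step 3: the mass.} By \eqref{eq:dom}, the boundary terms on $\partial B_r$ in the
usual integrations by parts are $O(r^b)$. So \eqref{eq:poh} holds for $u_\infty$, and the first
variation of $\cE+\frac{\lambda_\infty}{2}\cQ$ at $u_\infty$ vanishes in the direction
$u_s-u_\infty$. Taylor's formula and \eqref{eq:dom} give, along our sequence,
\[
|S(u_s)-S(u_\infty)|\le C\int_{-\infty}^{\tau_\infty}e^{bt}|d_s|^2dt
\le C\eps^{3b/4}=o(|\sigma_s|).
\]
Subtracting the two Pohozaev identities we obtain
\[
|\lambda_\infty|\,(M(s)-\rho_\infty)=\big(\omega_Nu_\infty'(1)+o(1)\big)\sigma_s ,
\]
and the conclusion follows because $u_\infty'(1)\neq0$.
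\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}, points 1 and 2]
The function $M$ is continuous and positive on $(-\infty,0)$, it is strictly increasing near
$-\infty$, and its limits at the endpoints are $0$ and $\rho_\infty$. This proves point 1. If
$p<p_{JL}$, the oscillation of $M$ gives the statements about $\rho_\infty$ and shows that
$\rho^*>\rho_\infty$, so that $\rho^*$ is attained. If also $p\ge2$, then $s_*$ is the only
maximum point. All the roots of $M=\rho$ are then close to $s_*$ when $\rho$ is close to
$\rho^*$, and by Proposition \ref{prop:arc} there are exactly two of them.
\end{proof}

\section{Asymptotics as $p\to p_S^+$}\label{sec:crit}

\begin{lemma}\label{lem:cont}
If $p=p_S$, then $s_*<0$. Moreover $\rst(p)\to\rho^*(p_S)$ as $p\to p_S^+$.
\end{lemma}

\begin{proof}
Let $p=p_S$, and let $\Sigma$ be the Sobolev constant. By \cite{BN}, for every frequency which
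carries a solution in the ball, the infimum of $\cR$ on $H^1_0(B_1)\setminus\{0\}$ is achieved
and is smaller than $\Sigma$. By uniqueness,
\[
\int_{B_{R(s)}}z_s^{p+1}dx=\int_{B_1}u_s^{p+1}dx<\Sigma^{N/2}=\int_{\R^N}z_0^{p+1}dx .
\]
As $s\to0^-$ we have $z_s\to z_0$ locally uniformly and $R(s)\to\infty$. Hence $u_s\to0$ in
$L^{p+1}(B_1\setminus B_r)$ for every $r>0$, and $M(s)\to0$ by H\"older's inequality. This
excludes case (ii) of Proposition \ref{prop:arc}.

Fix $s_2\in(s_*(p_S),0)$. For $p=p_S$ we have $\cI=\cJ$, so $\nu_2(s_2)>0$ and
$M(s_2)<M(s_*(p_S))$. Both inequalities persist for $p$ near $p_S$, whence
$\rst(p)=\max_{s\le s_2}M(s)$. The function $M$ is jointly continuous in $(s,p)$, so by
\eqref{eq:small} this maximum is continuous in $p$.
\end{proof}

In the rest of the section $u_*$ is the solution of maximal mass for $p=p_S$, $\lambda<0$ is
its frequency, which we keep fixed, and $\beta_*=-u_*'(1)$. For $\beta>0$ and $p\ge p_S$, we
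solve \eqref{eq:EF} backwards from
\[
y(0)=0,\qquad y'(0)=-\beta .
\]
Let $(\tau,0)$, with $\tau\ge-\infty$, be the maximal interval on which $y=y_{\beta,p}$ is
positive. We set $y=0$ for $t\le\tau$. In particular
$y_*:=y_{\beta_*,p_S}=e^{\theta t}u_*(e^t)$. With $W(y)=\frac{y^{p+1}}{p+1}-\frac c2y^2$, we
have on $(\tau,0)$
\begin{equation}\label{eq:H}
\cH:=\frac12y'^2+W(y)+\frac{|\lambda|}{2}e^{2t}y^2,\qquad
\cH'=-by'^2+|\lambda|e^{2t}y^2 .
\end{equation}

\begin{lemma}\label{lem:loops}
There are $t_1<0$ and $a,C_0>0$ such that, for $(\beta,p)$ close to $(\beta_*,p_S)$, we have
$\tau<t_1$, $y'(t_1)>0$, and the following holds on $(\tau,t_1]$:
\begin{itemize}
\item[(i)] $y+|y'|\le C_0$, and $|y'|\ge a$ wherever $|y-A|\le a$;
\item[(ii)] the critical points of $y$ are nondegenerate, and $\cH<0$ at the local minima;
\item[(iii)] the integral of $y'^2$ is at most $C_0^2$ on any interval of monotonicity, and at
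least $2a^2$ between two consecutive critical points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_0>0$ be the value of $-W(A)/2$ for $p=p_S$. Take $p$ close to $p_S$ and $t_1$ very
negative, and consider an interval $[t,t_1]$ on which $y>0$ and $|\cH|\le h_0$. There (i)
holds, with $a$ and $C_0$ depending only on $N$. At a critical point
$y''=y(c+\lambda e^{2t}-y^{p-1})$. So the point is either a nondegenerate maximum with $y>A+a$,
or a nondegenerate minimum with $y<A-a$ and $\cH<0$. This gives (ii), and (iii) follows from
$\int y'^2dt=\int|y'|\,|dy|$.

Let $t'$ be the first local minimum in $[t,t_1]$, or $t'=t_1$ if there is none. At most two
intervals of monotonicity separate $t$ from $t'$, so \eqref{eq:H} yields
\begin{equation}\label{eq:Hbounds}
\cH(t_1)-|\lambda|C_0^2e^{2t_1}\le\cH(t)\le\cH(t')+2C_0^2b\le|\cH(t_1)|+2C_0^2b .
\end{equation}
Along $y_*$ we have $y_*'>0$ near $-\infty$ and $\cH(-\infty)=0$. We can therefore choose first
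$t_1$, and then the neighborhood of $(\beta_*,p_S)$, so that $y>0$ on $[t_1,0)$, $y'(t_1)>0$,
and the outer terms in \eqref{eq:Hbounds} have modulus at most $h_0/2$. By continuation,
$|\cH|\le h_0$ on the whole of $(\tau,t_1]$.
\end{proof}

Near $(\beta_*,p_S)$ the functions $y_{\beta,p}$ are thus uniformly bounded, and they depend
continuously on $(\beta,p)$ at each point $t$. Hence
\[
m(\beta,p)=\int_{-\infty}^0e^{(b+2)t}y_{\beta,p}^2\,dt
\]
is continuous, and $\omega_Nm(\beta_*,p_S)=\rho^*(p_S)$. The dimension enters through the next
lemma.

\begin{lemma}\label{lem:cusp}
Let $N\ge7$. For one of the two signs,
\[
\lim_{\delta\to0^+}\frac{m(\beta_*\pm\delta,p_S)-m(\beta_*,p_S)}{\delta}=+\infty .
\]
\end{lemma}

\begin{proof}
Here $b=0$, $c=\theta^2$ and $\theta=(N-2)/2>2$. Fix $\gamma\in(2,\theta)$. The function
$\phi=\partial_\beta y|_{\beta=\beta_*}$ is a nontrivial solution of
\[
\phi''=(\theta^2+\lambda e^{2t}-py_*^{p-1})\phi,\qquad \phi(0)=0 .
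\]
The coefficient tends to $\theta^2$ exponentially fast at $-\infty$. So the equation has two
solutions which behave there, with their derivatives, as $e^{\theta t}$ and $e^{-\theta t}$.
The first is a multiple of $r^\theta u_*f$, and by \eqref{eq:ends} it does not vanish at $t=0$,
because $\dot\lambda(s_*)>0$. Consequently $\phi'/\phi\to-\theta$ as $t\to-\infty$. We choose
the sign for which $\pm\phi>0$ near $-\infty$. Then we take $\eta>0$ and $t_2<0$ such that, for
$t\le t_2$,
\[
y_*\le\eta,\qquad \theta^2+\lambda e^{2t}-p(2\eta)^{p-1}\ge\gamma^2,\qquad
\pm\phi>0,\qquad \phi'/\phi<-\gamma .
\]

Let $d=y_{\beta_*\pm\delta,p_S}-y_*$. For small $\delta$ we have $|d|\le C\delta$ on $[t_2,0]$,
$d(t_2)\ge\delta/C$ and $d'(t_2)<-\gamma d(t_2)$. To the left of $t_2$, as long as
$0<d\le\eta$, we have $d''\ge\gamma^2d$, and hence $d(t)\ge d(t_2)e^{\gamma(t_2-t)}$. So, going
backwards, $d$ first reaches the value $\eta$ at a time $t_\delta$ with
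$e^{\gamma t_\delta}\ge\delta/C$. By continuous dependence, $t_\delta\to-\infty$ as
$\delta\to0$. Since $d'$ is uniformly bounded, $d\ge\eta/2$ on an interval of fixed length to
the right of $t_\delta$. Finally $(y_*+d)^2\ge y_*^2+d^2$ on $(t_\delta,t_2)$. Therefore
\[
\begin{split}
m(\beta_*\pm\delta,p_S)-m(\beta_*,p_S)
&\ge\int_{t_\delta}^{t_2}e^{2t}d^2\,dt-\int_{-\infty}^{t_\delta}e^{2t}y_*^2\,dt-C\delta\\
&\ge(C^{-1}-o(1))e^{2t_\delta}-C\delta .
\end{split}
\]
As $e^{2t_\delta}\ge(\delta/C)^{2/\gamma}$ and $2/\gamma<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In view of Lemma \ref{lem:cont}, we may assume $N\ge7$. Let
$D(\beta)=|\lambda|m(\beta,p_S)-\beta^2/2$. This function is continuous, and $D(\beta_*)=0$ by
\eqref{eq:poh}. By Lemma \ref{lem:cusp}, on a small open interval with endpoint $\beta_*$ we
have both $D>0$ and $m(\cdot,p_S)>m(\beta_*,p_S)$. In this interval we choose $\beta_2$, and
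then $\beta_1$ so close to $\beta_*$ that
\begin{equation}\label{eq:choice}
\frac{D(\beta_1)}{2a^2}<\frac{D(\beta_2)}{C_0^2}.
\end{equation}
Let $I$ be the compact interval with endpoints $\beta_1$ and $\beta_2$.

\paragraph{Step 1: for $p>p_S$ close to $p_S$, some $\beta\in I$ has $\tau=-\infty$.} Suppose
that this fails along a sequence $p\to p_S^+$. The critical points of $y_{\beta,p}$ in
$[\tau,t_1]$ are nondegenerate and differ from the endpoints. So their number $n$ is finite and
locally constant in $\beta\in I$, and thus depends only on $p$. Integrating \eqref{eq:H} and
using Lemma \ref{lem:loops} we obtain, for fixed $\beta\in I$ and $p\to p_S^+$,
\[
b\int_\tau^0y'^2dt=\cH(\tau)+D(\beta)+o(1),\qquad
2a^2(n-1)\le\int_\tau^0y'^2dt\le C_0^2n+O(1).
\]
Since $\cH(\tau)\ge0$, the choice $\beta=\beta_2$ gives $\liminf bn\ge D(\beta_2)/C_0^2>0$. In
particular $n\to\infty$. Local minima then exist, and $\cH(\tau)\le2C_0^2b$ by
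\eqref{eq:Hbounds}. The choice $\beta=\beta_1$ now gives $\limsup bn\le D(\beta_1)/(2a^2)$,
against \eqref{eq:choice}.

\paragraph{Step 2: such a $\beta$ produces a solution.} As $b>0$ and $\cH$ is bounded,
\eqref{eq:H} shows that $y'\in L^2(-\infty,0)$. By Lemma \ref{lem:loops}\,(iii), $y$ is monotone
near $-\infty$. So $(y,y')$ tends to $(0,0)$ or to $(A,0)$, and the second option is excluded by
(i). The roots of $x^2+bx-c$ are $\theta>0$ and $-b-\theta<0$. By hyperbolicity $y$ decays
exponentially. Then $\lambda e^{2t}-y^{p-1}$ is integrable at $-\infty$, and
$y=O(e^{\theta t})$. Thus $U(r)=r^{-\theta}y(\log r)$ is bounded, and it extends to a solution
in $B_1$. Its mass is $\omega_Nm(\beta,p)$. We conclude that
\[
\liminf_{p\to p_S^+}\rho^*(p)\ge\omega_N\min_Im(\cdot,p_S)>\omega_Nm(\beta_*,p_S)
=\rho^*(p_S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $N\le6$, Theorems \ref{thm:A} and \ref{thm:B} give point 1, hence point 2, and
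$\rho^*=\rst$ is right continuous at $p_S$ by Theorem \ref{thm:C}. If $N\ge7$, Theorem
\ref{thm:C} shows that $\rho^*$ is not right continuous there, and that $\rst<\rho^*$ for
$p>p_S$ close to $p_S$. For $\rho\in(\rst,\rho^*)\setminus\{\rho_\infty\}$, the set
$\{M=\rho\}$ is nonempty and compact by Proposition \ref{prop:sing} and \eqref{eq:small}. So
least energy solutions exist, and they are unstable by Theorem \ref{thm:A}. Hence points 1 and
2 fail.
\end{proof}

\section{Asymptotics as $p\to+\infty$}\label{sec:large}

For every solution $u$, the quotient $u/\varphi_1$ is nonincreasing. Indeed
$r^{N-1}(u'\varphi_1-u\varphi_1')$ vanishes at $0$ and at $1$, and its derivative has the sign
of the increasing function $\lambda+\lambda_1-u^{p-1}$.

\begin{lemma}\label{lem:rhat}
There is $\hat r\in(0,1)$, depending only on $N$, with the following property. If
$s_*<\bar s$, then the quadratic form of $L$ at $u_{s_*}$ takes a negative value on
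$H^1_0(B_{\hat r})$.
\end{lemma}

\begin{proof}
Let $r_0$ be the zero of $g$ at $s=s_*$, and let $k=(G/Z)(r_0)>0$. By Lemma \ref{lem:signs},
$g-k\zeta$ attains its minimum at $r_0$, that is, $g\ge k(\zeta-\zeta(r_0))$. We integrate
against $w$, using $\int_0^1gw\,dr=0$ and $\int_0^1\zeta w\,dr=(\theta-N/2)M$. This gives
\[
-\frac N2\le\frac{r_0u'(r_0)}{u(r_0)}\le\frac{r_0\varphi_1'(r_0)}{\varphi_1(r_0)},
\]
so that $r_0\le\hat r(N)<1$. Finally $v\in H^1_0(B_{r_0})$ and
$\int_{B_{r_0}}vLv\,dx=-\dot\lambda\int_{B_{r_0}}uv\,dx<0$.
\end{proof}

\begin{lemma}\label{lem:hardy}
If $p\ge p_{JL}$, every solution satisfies $r^2u^{p-1}\le c$.
\end{lemma}

\begin{proof}
Let $d=A-y$, with $y$ as in \eqref{eq:EF}. Since $\lambda<0$ and $cy-y^p\le(p-1)c\,d$ by
concavity, we have $d''+bd'+(p-1)c\,d\ge0$ for $t<0$. The roots $-\gamma_1,-\gamma_2$ of
\eqref{eq:char} are real and negative, and $d$, $d'$ are bounded. Hence
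$e^{\gamma_1t}(d'+\gamma_2d)$ is nondecreasing and vanishes at $-\infty$. The same is then true
of $e^{\gamma_2t}d$, so $d\ge0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:D}]
Let $N\ge11$. It is enough to show that case (ii) of Proposition \ref{prop:arc} holds for large
$p$. Suppose instead that $s_*<0$ along a sequence $p\to\infty$, and let
$V_p=p\,u_{s_*}^{p-1}$. We have $pc\to2(N-2)<(N-2)^2/4$. Lemma \ref{lem:hardy} and the
monotonicity of $u/\varphi_1$ thus give, for some $\eta<1$ and all large $p$,
\[
V_p(r)\le\eta\,\frac{(N-2)^2}{4r^2},\qquad
V_p(r)\le V_p(r/2)\Big(\frac{\varphi_1(r)}{\varphi_1(r/2)}\Big)^{p-1}.
\]
In particular $V_p\to0$ pointwise in $(0,1)$. By Lemma \ref{lem:rhat} there are
$h_p\in H^1_0(B_{\hat r})$ with
\[
1=\|\nabla h_p\|_2^2<\lambda_1\|h_p\|_2^2+\int_{B_1}V_ph_p^2\,dx .
\]
We may assume that $h_p\rightharpoonup h$. Then
$\lambda_1\|h_p\|_2^2\to\lambda_1\|h\|_2^2\le\hat r^2\|\nabla h\|_2^2$. By Hardy's inequality
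and dominated convergence, $\int_{B_1}V_ph^2dx\to0$ and
\[
\int_{B_1}V_ph_p^2\,dx=\int_{B_1}V_p(h_p-h)^2dx+o(1)\le\eta\,(1-\|\nabla h\|_2^2)+o(1).
\]
Hence $1\le\max\{\hat r^2,\eta\}$, a contradiction.
\end{proof}

\appendix
\section{The linearized flow}\label{app:A}

We recall the classical argument behind Definition \ref{def:stab}. It applies to every $p$
because $U$ is bounded. Writing $\Phi=e^{i\lambda t}(U+h+ik)$ and linearizing \eqref{eq:nls},
we obtain
\[
\partial_th=L_-k,\qquad \partial_tk=-Lh,\qquad\text{where } L_-=-\Delta+\lambda-U^{p-1}.
\]
The operator $L_-$ is nonnegative, with kernel $\R U$. The quantities $\int_{B_1}Uh\,dx$ and
$\langle Lh,h\rangle+\langle L_-k,k\rangle$ are conserved. If $U$ is stable, both forms are
coercive on $U^\perp$, by compactness. So $h$, and $k$ modulo $\R U$, stay bounded in
$H^1_0(B_1)$.

If $U$ is unstable, we minimize $\langle Lh,h\rangle$ among the $h\in U^\perp$ with
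$\langle L_-^{-1}h,h\rangle=1$. For such $h$ we have $\|h\|_2^4\le\langle L_-h,h\rangle$, and
$L-L_-$ is bounded on $L^2$. Minimizing sequences are therefore bounded in $H^1_0(B_1)$, and a
negative minimum $-\gamma^2$, $\gamma>0$, is achieved. The minimizer satisfies
$Lh+\gamma^2L_-^{-1}h\in\R U$. Hence $e^{\gamma t}(h,-Lh/\gamma)$ solves the linearized system.

\end{document}
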